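\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{lemmaB}{Lemma B}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\begin{document}

\title[Umbilic hypersurfaces and Pansu spheres]{A short proof of the
characterization of Pansu spheres by umbilicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng, Chiu, Hwang and Yang proved that a closed, connected, umbilic
hypersurface of the Heisenberg group $H_n$, $n\geq 2$, with positive constant
$p$-mean curvature and nonzero Euler number is a Pansu sphere. We give a short,
self-contained proof, which does not use the Euler number. It rests on a
function that increases at least at unit rate along a characteristic curve.
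\end{abstract}

\maketitle

\section{Introduction and statement of the results}

The usual proof that a closed umbilic hypersurface of Euclidean space is a round
sphere takes a few lines. The Codazzi equation makes the principal curvature $k$
constant, and then the center of curvature $x+\nu/k$ has zero differential. This
fact is also the last step in several proofs of Alexandrov's theorem on embedded
hypersurfaces of constant mean curvature.

In the Heisenberg group $H_n$, the role of round spheres is played by Pansu
spheres. For $n=1$, Ritor\'e and Rosales \cite{RR2} proved an Alexandrov-type
theorem. For $n\geq 2$, Cheng, Chiu, Hwang and Yang \cite{CCHY1} introduced
umbilic hypersurfaces and characterized Pansu spheres among them. The purpose of
this note is to prove their theorem by an argument close to the Euclidean one.

We first recall the definitions of \cite{CCHY1}. Let $n\geq 2$, let $\xi$ be the
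kernel of the contact form
\[
\Theta=dt+\sum_{j=1}^n(x_j\,dy_j-y_j\,dx_j)
\]
on $H_n$, and let $T=\partial/\partial t$. Denote by $J$, $G$ and $\nabla$ the
standard $CR$ structure, the Levi metric and the pseudohermitian connection (see
Section 2). Let $\Sigma$ be an immersed $C^1$ hypersurface. A point of $\Sigma$
is \emph{singular} if $T\Sigma=\xi$ there, and \emph{regular} otherwise. The open
set $M$ of regular points is assumed to be $C^\infty$. (In \cite{CCHY1}, $\Sigma$
is in addition $C^2$.)

At a point of $M$, let $\nu=e_{2n}\in\xi$ be a unit vector orthogonal to
$\xi\cap T\Sigma$. Put
\[
e_n=-J\nu,\qquad \xi'=(\xi\cap T\Sigma)\cap J(\xi\cap T\Sigma),
\]
and define $\alpha$ by requiring $T+\alpha\nu\in T\Sigma$. Integral curves of
$e_n$ are called \emph{characteristic curves}. The shape operator of
$\xi\cap T\Sigma=\xi'\oplus\R e_n$, which goes back to Ritor\'e \cite{Rit}, is
given by
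\[
\mathfrak S(v)=-\nabla_v\nu+\alpha Jv\quad(v\in\xi'),\qquad
\mathfrak S(e_n)=-\nabla_{e_n}\nu .
\]
Its trace $H$ is the \emph{$p$-mean} (or horizontal mean) \emph{curvature}. We
write $l=G(\mathfrak S(e_n),e_n)$.

\begin{definition}
$\Sigma$ is \emph{umbilic} if there is a function $k$ on $M$ such that
$\mathfrak S(v)=kv$ for all $v\in\xi'$. In this case
\begin{equation}\label{H}
H=l+(2n-2)k .
\end{equation}
\end{definition}

Reversing $\nu$ changes the sign of $H$. So if $H$ is a positive constant, this
condition selects $\nu$, and $\nu$ is smooth on all of $M$.

For $\lambda>0$, the \emph{Pansu sphere} $S_\lambda$ is the set
\begin{equation}\label{pansu}
|t|=\frac{1}{2\lambda^2}\Big(\lambda|z|\sqrt{1-\lambda^2|z|^2}
+\cos^{-1}(\lambda|z|)\Big),\qquad |z|\leq\frac1\lambda ,
\end{equation}
where $z=x+iy\in\C^n$. It is homeomorphic to $S^{2n}$.

\begin{theoremA}
Let $\Sigma$ be a closed, connected, umbilic hypersurface immersed in $H_n$,
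$n\geq 2$, whose $p$-mean curvature $H$ is a positive constant. Then $\Sigma$ is
embedded and, after a Heisenberg translation, equals $S_\lambda$ with
$\lambda=H/2n$.
\end{theoremA}

This contains Theorem A and Corollary $\mathrm{A}'$ of \cite{CCHY1}, which assume
in addition that $\Sigma$ has nonzero Euler number or is homeomorphic to a
sphere. The main step is the following.

\begin{lemmaB}
Under the hypotheses of Theorem A, $k=H/2n$ and $l=2k$ on $M$.
\end{lemmaB}

Two routes to the theorem are known to us. The one in \cite{CCHY1} derives the
full system of Codazzi equations by moving frames, with a separate argument for
$n=2$. It then shows that singular points are isolated, that $\xi'$ generates a
foliation of codimension one, and, by a phase plane analysis, that the orbits of
a certain ODE system are periodic. Finally it obtains a singular point from
Hopf's index theorem. The second route starts from the same results on the
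Codazzi equations, the singular points and the foliation. From these,
\cite[Theorem B]{CCHY2} deduces that a closed umbilic hypersurface is rotationally
invariant, and one can then apply the Delaunay-type classification of Ritor\'e
and Rosales \cite{RR1}; see also Chiu, Lai and Liu \cite{CLL}. This route does not
need the Euler number either, so we do not claim the removal of that hypothesis
as new.

Our proof uses none of these results. We need only two Codazzi equations, and
both come from differentiating the $\C^n$-valued form $d\nu+(k-i\alpha)\,dz$. The
phase plane analysis and the index theorem, or the classification, are replaced
by the inequality
\[
\frac{d}{ds}\big(\ip{z}{e_n}-Ht\big)\geq 1 ,
\]
which holds along a characteristic curve once the origin is suitably chosen. It
forces every characteristic curve to run into the singular set, where a first
integral is seen to vanish. No preliminary study of the singular set is needed.

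Several ingredients are borrowed. The equations of Proposition~\ref{codazzi}
appear in real form in \cite[Sections 4 and 5]{CCHY1}; only their derivation is
different. The first integral is, up to a constant factor, the energy of
\cite[Section 5]{RR1}, which is defined there for hypersurfaces of revolution.
The center $z+\nu/(k-i\alpha)$ occurs in the proof of \cite[Theorem B]{CCHY2}.
Chen, Kao and Lien \cite[Section 2]{CKL} recognize Pansu spheres from the
constancy of such a center and the angle $\arctan\alpha$, and the first two steps
of our Section 5 are close to their argument. The inequality above is a variant
of the classical Minkowski identity for plane curves. We have not seen it used
for this problem.

Section 2 fixes the notation, and Section 3 derives the two Codazzi equations.
Lemma B is proved in Section 4 and Theorem A in Section 5.

\section{Basic formulas for hypersurfaces in $H_n$}

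Write $H_n=\C^n\times\R$, and let $\ip{\cdot}{\cdot}$ be the real Euclidean inner
product of $\C^n$. The group law is
$(z_0,t_0)\circ(z,t)=(z_0+z,\,t_0+t-\ip{iz_0}{z})$, and
\begin{equation}\label{theta}
\Theta=dt+\ip{iz}{dz},\qquad d\Theta(X,Y)=2\ip{i\,dz(X)}{dz(Y)} .
\end{equation}
We identify $\xi$ with $\C^n$ by means of $dz$. Then $G$ is $\ip{\cdot}{\cdot}$,
$J$ is multiplication by $i$, and $\nabla$ is ordinary differentiation of
$\C^n$-valued functions, because left invariant fields are parallel. Heisenberg
(that is, left) translations preserve $\Theta$ and $dz$. They therefore add a
constant to $z$ and leave $\nu$, $\alpha$, $k$ and $l$ unchanged.

In this notation $\nu$ is a map from $M$ to the unit sphere of $\C^n$, and
\[
e_n=-i\nu,\qquad \xi'=(\C\nu)^\perp,\qquad
TM=\xi'\oplus\R e_n\oplus\R U,\quad\text{where } U=T+\alpha\nu .
\]
Since $dz(U)=\alpha\nu$ and $\Theta(U)=1$, we have
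\begin{equation}\label{basic}
\ip{\nu}{dz}=\alpha\,\Theta\quad\text{on }TM .
\end{equation}
The exterior derivative of \eqref{basic} reads
\begin{equation}\label{dbasic}
\ip{d\nu(X)}{dz(Y)}-\ip{d\nu(Y)}{dz(X)}=(d\alpha\wedge\Theta+\alpha\,d\Theta)(X,Y).
\end{equation}

\begin{proposition}\label{proper}
If $\Sigma$ is closed, then $M\neq\emptyset$, the sets $\{|\alpha|\leq A\}\subset M$
are compact, and $|\alpha|\to\infty$ as one approaches a singular point within $M$.
\end{proposition}

\begin{proof}
At a maximum point of $x_1$ on $\Sigma$ the vector $T$ is tangent, so this point
is regular. For the metric $G+\Theta^2$, the unit normal of $\Sigma$ is
$\pm(\nu-\alpha T)/\sqrt{1+\alpha^2}$ on $M$ and $\pm T$ at singular points. The
length of its horizontal part is a continuous function on the compact set
$\Sigma$. It equals $(1+\alpha^2)^{-1/2}$ on $M$ and $0$ elsewhere.
\end{proof}

\section{Properties of umbilic hypersurfaces}

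Let $\Sigma$ be umbilic, and put
\[
w=k-i\alpha .
\]
Umbilicity then says that
\begin{equation}\label{umb}
d\nu(v)=-w\,v\qquad\text{for all }v\in\xi' .
\end{equation}
Taking $(X,Y)=(v,e_n)$ and $(X,Y)=(v,U)$ in \eqref{dbasic}, we get
$\ip{d\nu(e_n)}{v}=0$ and $\ip{d\nu(U)}{v}=-d\alpha(v)$. Also $d\nu(e_n)\perp\nu$,
since $|\nu|=1$. Hence
\begin{equation}\label{rest}
d\nu(e_n)=-l\,e_n,\qquad \ip{d\nu(U)}{v}=-d\alpha(v)\quad\text{for all }v\in\xi'.
\end{equation}

\begin{proposition}\label{codazzi}
On the regular part of an umbilic hypersurface,
\begin{align}
dw(e_n)&=i(l-w)\,w,\label{riccati}\\
dk(Jv)&=3\,d\alpha(v)\qquad\text{for all }v\in\xi'.\label{three}
\end{align}
\end{proposition}

\begin{proof}
Consider the $\C^n$-valued $1$-form $\eta=d\nu+w\,dz$ on $M$. Since
$d\eta=dw\wedge dz$, any two vector fields $X,Y$ on $M$ satisfy
\begin{equation}\label{deta}
X(\eta(Y))-Y(\eta(X))-\eta([X,Y])=dw(X)\,dz(Y)-dw(Y)\,dz(X).
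\end{equation}
By \eqref{umb} and \eqref{rest}, $\eta=0$ on $\xi'$ and $\eta(e_n)=(w-l)e_n$. We
write $\equiv$ for equality modulo the complex line $\C\nu$. Thus $\eta\equiv0$ on
$\xi\cap TM$. Let $v$ be a local unit section of $\xi'$; it exists because
$n\geq 2$.

Take $(X,Y)=(e_n,v)$. The bracket $[e_n,v]$ lies in $\xi\cap TM$, because
$\Theta([e_n,v])=-d\Theta(e_n,v)=0$. The derivative of $e_n=-i\nu$ in the direction
$v$ is $iw\,v$. So \eqref{deta} gives
\[
-(w-l)\,iw\,v\equiv dw(e_n)\,v ,
\]
which is \eqref{riccati}.

Take $(X,Y)=(v,Jv)$. Now $\Theta([v,Jv])=-2$, so $[v,Jv]+2U\in\xi\cap TM$, and
\eqref{deta} gives
\[
2\eta(U)\equiv dw(v)\,iv-dw(Jv)\,v .
\]
Take the inner product with $v$. Since $\eta(U)\equiv d\nu(U)$, \eqref{rest} yields
$-2\,d\alpha(v)=d\alpha(v)-dk(Jv)$, which is \eqref{three}.
\end{proof}

\section{Characteristic curves and proof of Lemma B}

Let a prime denote differentiation along a characteristic curve. From
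\eqref{theta}, \eqref{rest} and \eqref{riccati} we have
\begin{equation}\label{ode}
z'=e_n,\qquad t'=\ip{z}{\nu},\qquad \nu'=il\nu,\qquad e_n'=l\nu,\qquad w'=i(l-w)w .
\end{equation}
The last equation shows that along the curve $w$ vanishes either everywhere or
nowhere. In the second case,
\begin{equation}\label{center}
\Big(z+\frac{\nu}{w}\Big)'=-i\nu+\frac{il\nu}{w}-\frac{i(l-w)\nu}{w}=0 .
\end{equation}

\begin{proof}[Proof of Lemma B]
Let $\gamma:(a,b)\to M$ be the maximal characteristic curve through a given point
of $M$. We first show that $b<\infty$. After a translation we may assume that
\begin{equation}\label{sign}
k\ip{z}{\nu}\leq 0\quad\text{along }\gamma .
\end{equation}
Indeed, if $w=0$ along $\gamma$, then $k=0$. Otherwise \eqref{center} lets us
translate so that $z=-\nu/w$ along $\gamma$, and then $\ip{z}{\nu}=-k/|w|^2$. By
\eqref{ode}, \eqref{H} and \eqref{sign},
\[
\big(\ip{z}{e_n}-Ht\big)'=1+(l-H)\ip{z}{\nu}=1-(2n-2)\,k\ip{z}{\nu}\geq 1 .
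\]
The function $\ip{z}{e_n}-Ht$ is bounded, because $\Sigma$ is compact. So
$b<\infty$.

By maximality, $\gamma(s)$ leaves every compact subset of $M$ as $s\to b$.
Proposition~\ref{proper} then gives $|w|\geq|\alpha|\to\infty$. In particular $w$
vanishes nowhere on $\gamma$. Taking the real parts of $w'$ and of $w'/w$ in
\eqref{ode}, and using \eqref{H}, we obtain
\[
k'=\alpha(l-2k)=\alpha(H-2nk),\qquad |w|'=-\alpha|w| .
\]
It follows that
\[
E=\frac{H-2nk}{|w|^{2n}}
\]
is constant along $\gamma$. But $|E|\leq(H+2n|w|)\,|w|^{-2n}\to0$ as $s\to b$.
Hence $E=0$, that is, $k=H/2n$ along $\gamma$. By \eqref{H}, $l=2k$.
\end{proof}

\section{Proof of Theorem A}

Put $\lambda=H/2n$. By Lemma B, $k=\lambda$, $l=2\lambda$ and
$w=\lambda-i\alpha\neq0$ on $M$. Fix a connected component $M_0$ of $M$.

\medskip
\noindent\textbf{Step 1.} \emph{The center $c=z+\nu/w$ is constant on $M_0$.}

Since $k$ is constant, \eqref{three} shows that $dw=0$ on $\xi'$. So $dc=0$ on
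$\xi'$ by \eqref{umb}. Then also $dc([v,Jv])=0$ for a local unit section $v$ of
$\xi'$, and $dc(e_n)=0$ by \eqref{center}. As $\Theta([v,Jv])\neq0$, the space
$\xi'$ and the vectors $e_n$, $[v,Jv]$ span $TM$. Hence $dc=0$.

\medskip
\noindent\textbf{Step 2.} \emph{After a translation, $M_0$ lies in $S_\lambda$.}

Translate so that $c=0$ on $M_0$, and write $\alpha=\lambda\tan\varphi$ with
$|\varphi|<\pi/2$. Then
\begin{equation}\label{radius}
\nu=-\lambda z+i\alpha z,\qquad
|z|=\frac{1}{\sqrt{\lambda^2+\alpha^2}}=\frac{\cos\varphi}{\lambda}.
\end{equation}
Substitute this in \eqref{basic}. The terms $\alpha\ip{iz}{dz}$ cancel, leaving
\[
\alpha\,dt=-\lambda\ip{z}{dz}=\lambda^{-1}\sin\varphi\cos\varphi\,d\varphi .
\]
Thus $dt=\lambda^{-2}\cos^2\varphi\,d\varphi$ wherever $\alpha\neq0$. Such points
are dense, since \eqref{riccati} gives $d\alpha(e_n)=-\lambda^2-\alpha^2\neq0$. So
the identity holds on all of $M_0$, and after a vertical translation
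\[
t=\frac{\varphi+\sin\varphi\cos\varphi}{2\lambda^2}.
\]
Together with $\lambda|z|=\cos\varphi$, this gives \eqref{pansu}.

\medskip
\noindent\textbf{Step 3.} \emph{The closure $\overline{M_0}$ of $M_0$ in $\Sigma$
is all of $\Sigma$.}

Every point of $\overline{M_0}\setminus M_0$ is singular, and so has $z=0$ by
\eqref{radius} and Proposition~\ref{proper}. Let $q$ be such a point. Since
$T_q\Sigma=\xi$, the map $z$ sends a neighborhood $B$ of $q$ in $\Sigma$
homeomorphically onto a ball centered at $0$. On $B\setminus\{q\}$ we have
$z\neq0$, so there $M_0$ and $\overline{M_0}$ coincide. Hence $M_0$ meets the
connected set $B\setminus\{q\}$ in a nonempty, open and closed subset, and
$B\subset\overline{M_0}$. This shows that $\overline{M_0}$ is open. As $\Sigma$ is
connected, $\overline{M_0}=\Sigma$.

\medskip
By Steps 2 and 3, the immersion maps $\Sigma$ into $S_\lambda$. It is locally
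injective, hence a local homeomorphism onto an open subset of $S_\lambda$ by
invariance of domain. Since $\Sigma$ is compact, it is a covering of $S_\lambda$.
Since $S_\lambda$ is simply connected and $\Sigma$ is connected, it is a
homeomorphism onto $S_\lambda$. This proves Theorem A. \qed

\end{document}
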